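\documentclass[11pt,fleqn]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\lk}{lk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fundamental heaps and realization with optimal genus]{Fundamental Heaps of Surface Ribbons and Realization with Optimal Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saito and Zappala showed that every finitely presented group becomes the fundamental heap of a surface ribbon once a suitable free factor is added. We determine exactly which groups occur. A group is the reduced fundamental heap of a surface ribbon with $\nu$ components if and only if it has a finite presentation of deficiency at least $1-\nu$. A group with $n$ generators and $n$ relators is realized by a genus $n$ Seifert surface of a knot, however long the relators are. For every $n\geq 2$ this bound on the genus is optimal, even if any number of boundary components is allowed. In both realization theorems the heap of the oppositely oriented surface can be prescribed at the same time, and the only constraint linking the two groups is that their abelianizations are isomorphic.
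\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this article is to decide which groups are fundamental heaps of surfaces in $3$-space, and how large a surface is needed to realize a given group. The surfaces are compact, oriented and without closed components. They are drawn as thickened trivalent graphs and are called {\it surface ribbons}.

Saito and Zappala defined the fundamental heap for framed links in \cite{SZframed} and for surface ribbons in \cite{SZ}. It is a group $h(S)$, read from a diagram of $S$ and equipped with the ternary operation $xy^{-1}z$. They proved that $h(S)\cong F_\nu*\hat h(S)$, where $F_\nu$ is free on as many generators as $S$ has components, and that the {\it reduced} fundamental heap $\hat h(S)$ is a quotient of $\pi_1(S^3\setminus S)$. Their realization theorem \cite[Section~3.5]{SZ} states that for a group $G$ with $n$ generators and $m$ relators there is a surface ribbon with $h(S)\cong F_k*G$, where $k=n+m+1$. The construction uses an annulus for each syllable of each relator, so the size of the surface is not bounded in terms of $n$ and $m$.

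Several other works are related to this one. Arai \cite{Arai} placed heap colorings in the framework of groupoid racks, and Matsuzaki and Murao \cite{MM} studied symmetries of oriented spatial surfaces with cocycle invariants. We know of no later work on the realization problem itself. Coning off a boundary component of a $3$-manifold is a known way of producing arbitrary finitely presented groups \cite{AR,Null}, and Bagherifard \cite{Bag} related balanced presentations to $3$-manifolds with a positive and a negative boundary component. Pairs of groups with balanced presentations and isomorphic abelianizations appear in a theorem of Lickorish and Quinn, which realizes them by the two complementary regions of a $3$-manifold in $S^4$ (see \cite{Lic} and \cite[Theorem~2.8]{Hil}). Like Lickorish, we begin by matching the exponent matrices of the two presentations.

We now describe the results. Write $-S$ for $S$ with the opposite orientation. Theorem~\ref{thm:main} solves the realization problem: {\it two finitely presented groups are $\hat h(S)$ and $\hat h(-S)$ for a surface ribbon $S$ with $\nu$ components if and only if both have deficiency at least $1-\nu$ and their abelianizations are isomorphic.} In particular, every finitely presented group is a reduced fundamental heap, with no extra free factor. The unreduced fundamental heaps are exactly the groups $\Z*G$ where $G$ has a balanced presentation, and the rank $k=n+m+1$ above can be replaced by $\max\{1,m-n+1\}$.

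For connected surfaces we also find the optimal size. By Theorem~\ref{thm:knot}, {\it if the two groups have balanced presentations on $n$ generators, then $S$ can be taken to have genus $n$ and connected boundary.} By Theorem~\ref{thm:sharp}, {\it for every $n\geq2$ some group with such a presentation is not realized by any connected surface of smaller genus.} For disconnected surfaces the genus cannot be bounded by the numbers of generators and relators (Example~\ref{ex:triangle}).

The starting point is that $\hat h(S)$ is the group of the exterior of $S$ modulo the loops on one side of $S$. The main difficulty is to change one relator without enlarging the surface, without leaving $S^3$, and without disturbing the other side. For this we use surgery on Y-graphs whose three leaves bound disks in three different manifolds. The lower bound on the genus comes from an identity in the free Lie algebra.

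Section~\ref{sec:pre} collects definitions and facts about surgery. Section~\ref{sec:top} gives the topological description of the fundamental heap and the necessary conditions. The Seifert surfaces are constructed in Section~\ref{sec:knot}, and surfaces with several components in Section~\ref{sec:all}. Section~\ref{sec:sharp} proves the lower bounds on the genus.

\section{Preliminaries}\label{sec:pre}

In this section we fix conventions and recall the tools that will be needed.

\subsection{Groups}

We write $[x,y]=xyx^{-1}y^{-1}$, and $\ncl{\ \cdot\ }$ for normal closure. The lower central series of $F$ is $\gamma_1F=F$, $\gamma_{k+1}F=[F,\gamma_kF]$. The {\it deficiency} $\df G$ is the maximum, over finite presentations of $G$, of the number of generators minus the number of relators. A presentation is {\it balanced} if the two numbers agree. Trivial relators are allowed, so $G$ has a balanced presentation exactly when $\df G\geq0$. For a subspace $A$ of a connected space $X$, we denote by $\pi_1(X)/\ncl{A}$ the quotient by all loops in all components of $A$.

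\subsection{Surface ribbons and their fundamental heaps}

A {\it surface ribbon} is a nonempty compact oriented surface $S\subset S^3$ with no closed component. It can be isotoped to a flat thickening of a diagram of a trivalent graph, together with some circles and disks \cite{Matsu}. Such a diagram shows only one side of $S$. We agree that the positive side faces away from the viewer; the other convention exchanges $S$ and $-S$ throughout.

The boundary curves are broken into {\it arcs} where they pass under a ribbon. Following \cite{SZ}, the {\it fundamental heap} $h(S)$ is the group with one generator for each arc and a relation
\begin{equation}\label{eq:cross}
z=xu^{-1}v
\end{equation}
whenever the arc $x$ passes under the two edges $u,v$ of a ribbon, in this order, and continues as $z$. A disk contributes a free factor $\Z$. If $S$ has $\nu$ components, the {\it reduced fundamental heap} is defined by $h(S)\cong F_\nu*\hat h(S)$. This determines it up to isomorphism, by uniqueness of free product decompositions. Two groups are isomorphic exactly when their heaps are, so we speak only of groups.

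\subsection{Surgery}

We use the Lickorish--Wallace theorem in the following relative form \cite{Rob}. Let $M$ and $M'$ be compact connected oriented $3$-manifolds, and let $f:\partial M\to\partial M'$ be an orientation preserving homeomorphism. Then there is a framed link $J$ in the interior of $M$ such that $f$ extends to a homeomorphism from the surgered manifold $M_J$ to $M'$.

We also use the Y-surgery of Matveev, Goussarov and Habiro \cite{Mat,GGP,Hab}. The model Y-graph is a planar graph made of three disjoint oriented circles $K_1,K_2,K_3$, the {\it leaves}, joined by three {\it legs} to a center. Let $V$ be its regular neighborhood in ${\mathbb R}^3$. Let $\ell_s\subset\partial V$ be the inner planar parallel of $K_s$, and let $l_s\in\pi_1(V)$ be the leaf $K_s$ based along its leg. Place Borromean rings $B_1,B_2,B_3$ at the center, and stretch $B_s$ along the $s$-th leg so that it clasps $K_s$ once. Let $V'$ be the result of surgery on $V$ along the six $0$-framed curves $B_s,K_s$.

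A Y-graph with ordered, oriented and framed leaves in an oriented $3$-manifold is the image of the model under an orientation preserving embedding of $V$. Having chosen such an embedding, {\it Y-surgery} replaces $V$ by $V'$. The next lemma is standard (compare \cite[Lemma~2.2]{GGP}). We include the argument because the effect on the cocore will matter.

\begin{lemma}\label{lem:Y}
{\rm (a)} The maps from $H_1(\partial V)$ to $H_1(V)$ and to $H_1(V')$ are onto and have the same kernel.

{\rm (b)} Let $\{s,t,u\}=\{1,2,3\}$, and let $W_s$, $W_s'$ be obtained from $V$, $V'$ by attaching a $2$-handle along $\ell_s$, with cocore $\delta$. There is a homeomorphism $W_s'\to W_s$ which is the identity on the boundary and which, up to homotopy fixing the ends, inserts into $\delta$ a conjugate of $[l_t,l_u]^{\pm1}$.
\end{lemma}

\begin{proof}
(a) The first homology of the link complement in $V$ is free on the $\ell_s$ and the six meridians. Surgery on $B_s$ kills the meridian of $K_s$, which is homologous to the meridian of the $s$-th handle of $V$. Surgery on $K_s$ identifies the meridian of $B_s$ with $\pm\ell_s$. Thus $H_1(V')$ is free on the $\ell_s$, and the meridians of the handles vanish in it.

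(b) In $W_s$ the leaf $K_s$ bounds a disk meeting each of $\delta$ and $B_s$ once. Slide $\delta$ over $B_s$ to free it from this disk. Then $K_s$ is a $0$-framed meridian of $B_s$, and the pair cancels. With $B_s$ gone, $B_t$ and $B_u$ pull apart along their legs to $0$-framed meridians of $K_t$ and $K_u$, so these pairs cancel too. This gives the homeomorphism. The slide inserted a parallel of $B_s$ into $\delta$, and $B_s$ reads a commutator of the meridians of $B_t$ and $B_u$. The last two cancellations carry these meridians to $l_t^{\pm1}$ and $l_u^{\pm1}$.
\end{proof}

\begin{remark}\label{rmk:word}
We fix these homeomorphisms once, in the model. Orient $\delta$ to link $K_s$ positively, and base it along the $s$-th leg and the disk bounded by $K_s$. The inserted element is then a fixed word in the free basis $l_t,l_u$ of $\pi_1(W_s)$. A curve that runs through $\delta$ in the opposite direction receives the inverse word.
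\end{remark}

\section{A topological description of the fundamental heap}\label{sec:top}

In this section we compute the fundamental heap from the exterior of the surface and derive restrictions on it.

\subsection{The two sides of a surface ribbon}

Thicken $S$ to $S\times[-1,1]$ along its positive normal, and let $E=E(S)$ be the closure of the complement. For $c\subset S$ put $c^\pm=c\times\{\pm1\}\subset\partial E$. The following theorem identifies the kernel of the epimorphism found in \cite[Section~3.3]{SZ}.

\begin{theorem}\label{thm:top}
For every surface ribbon $S$ we have
$$
\hat h(S)\cong\pi_1(E)/\ncl{S^+},\qquad \hat h(-S)\cong\pi_1(E)/\ncl{S^-}.
$$
\end{theorem}

\begin{proof}
It suffices to show that $h(S)\cong F_\nu*(\pi_1(E)/\ncl{S^+})$. A disk component is split from the rest and adds a factor $\Z$ to both sides, so assume there is none. Place $S$ almost horizontally, as in its diagram, with $S^+$ underneath and the base point far above. Cut the ribbons into segments at the vertices and undercrossings. On each segment choose a transverse arc in $S^+$, called a {\it rung}. Let $\Theta$ be the union of $\partial S^+$ and the rungs, regarded as a graph whose vertices are the ends of the rungs. It has $\nu$ components and carries the fundamental group of each component of $S^+$.

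Join each vertex $p$ to the base point by a path $\eta_p$ that first rises vertically. An edge $c$ from $p$ to $q$ defines $[c]=\eta_p^{-1}c\,\eta_q\in\pi_1(E)$. Let $P$ be obtained from $\pi_1(E)$ by adding a generator $t_p$ for each vertex and a relation $t_q=t_p[c]$ for each edge. The edges of a maximal forest eliminate all but one $t_p$ in each component, and the other edges kill the loops in $\Theta$. Hence $P\cong F_\nu*(\pi_1(E)/\ncl{S^+})$.

We now simplify $P$ in another way. The elements $[c]$ for the rungs are the Wirtinger generators of $\pi_1(E)$, and we eliminate them by $[c]=t_p^{-1}t_q$. A boundary edge that passes under no ribbon has $[c]=1$. These edges say that $t_p$ depends only on the arc containing $p$, so we rename the generators by the arcs. Any other boundary edge runs from an arc $x$ under the edges $u,v$ of one ribbon to an arc $z$. For it, $[c]$ is the Wirtinger generator $u^{-1}v$ of the upper segment, which gives \eqref{eq:cross}. It remains to consider the Wirtinger relations. At a vertex with arcs $x,y,z$ the relation becomes $(x^{-1}y)(y^{-1}z)=x^{-1}z$, which is an identity. At a crossing where $(x,y)$ continues as $(z,w)$ it becomes
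$$
z^{-1}w=(u^{-1}v)^{-1}(x^{-1}y)(u^{-1}v),
$$
which follows from \eqref{eq:cross}. Thus $P\cong h(S)$.
\end{proof}

\subsection{Consequences}

Let $S_1\natural S_2$ be a boundary connected sum of surface ribbons in disjoint balls. Its exterior is the union of $E(S_1)$ and $E(S_2)$ along a disk, and the loops on its positive side are generated by those on $S_1^+$ and $S_2^+$. This gives the following formula, for which \cite{SZ} provides an epimorphism.

\begin{corollary}\label{cor:sum}
We have $\hat h(S_1\natural S_2)\cong\hat h(S_1)*\hat h(S_2)$.
\end{corollary}

\begin{proposition}\label{prop:nec}
If $S$ has $\nu$ components, then $\hat h(S)$ and $\hat h(-S)$ have deficiency at least $1-\nu$, and their abelianizations are isomorphic.
\end{proposition}

\begin{proof}
The manifold $E$ is connected with nonempty boundary, so it collapses to a $2$-complex. Since $\chi(E)=\frac12\chi(\partial E)=\nu-b_1(S)$, its group has a presentation of deficiency $1-\nu+b_1(S)$. Killing the loops on one side adds $b_1(S)$ relators. By Alexander duality, the two abelianizations are the cokernels of a Seifert matrix of $S$ and of its transpose. These square matrices have the same Smith normal form.
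\end{proof}

\section{Realization by Seifert surfaces of knots}\label{sec:knot}

In this section we realize balanced presentations on $n\geq1$ generators by surfaces of genus $n$. Let $F$ be the free group on $x_1,\ldots,x_n$.

\subsection{Realizable pairs of relators}

\begin{definition}\label{def:real}
Let $r^\pm=(r_1^\pm,\ldots,r_n^\pm)\in F^n$. Let $S$ be a connected surface ribbon of genus $n$ with connected boundary. Let $a_1,b_1,\ldots,a_n,b_n$ be oriented simple closed curves on $S$, disjoint except that $a_i$ crosses $b_i$ once. Let $q_\pm:\pi_1(E)\to F$ be epimorphisms. These data {\it realize} the pair $(r^+,r^-)$ if, for both signs:
\begin{itemize}
\item[(R1)] $\lk(b_i,b_j)=0$ for $i\neq j$;
\item[(R2)] $\ker q_\pm=\ncl{b_1^\pm,\ldots,b_n^\pm}$;
\item[(R3)] $q_\pm(b_i^\mp)$ is conjugate to $x_i$ or $x_i^{-1}$, and $q_\pm(a_i^\pm)$ is conjugate to $r_i^\pm$.
\end{itemize}
\end{definition}

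The curves $a_i,b_i$ normally generate $\pi_1(S)$, so Theorem~\ref{thm:top} gives
\begin{equation}\label{eq:pres}
\hat h(\pm S)\cong\langle\,x_1,\ldots,x_n\mid r_1^\pm,\ldots,r_n^\pm\,\rangle .
\end{equation}
Let $N_\pm$ be $E$ with $2$-handles attached along $b_1^\pm,\ldots,b_n^\pm$. Condition (R2) says that $q_\pm$ identifies $\pi_1(N_\pm)$ with $F$.

\begin{lemma}\label{lem:base}
For any integers $d_1,\ldots,d_n$, the pair with $r_i^+=r_i^-=x_i^{d_i}$ is realizable.
\end{lemma}

\begin{proof}
First let $n=1$. Plumb an unknotted annulus with $d_1$ full twists and core $a$ to a Hopf band with core $b$, placed on its positive side. The plumbing sphere cuts the exterior along a disk into two solid tori, so $\pi_1(E)$ is free on their generators $\alpha,\beta$. The curves $a^-$ and $b^+$ each lie in one solid torus, while $a^+$ and $b^-$ each consist of one arc in each solid torus. The exponents are linking numbers, and with suitable generators we get, up to conjugacy,
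$$
a^-=\alpha^{d_1},\qquad b^+=\beta,\qquad a^+=\alpha^{d_1}\beta^{\pm1},\qquad b^-=\beta\alpha^{\pm1}.
$$
Define $q_\pm$ by $q_\pm(\alpha)=x_1$ and $q_\pm(b^\pm)=1$. For general $n$, take the boundary connected sum of $n$ such surfaces and the free product of the maps.
\end{proof}

\subsection{Changing a relator by Y-surgery}

\begin{lemma}\label{lem:move}
Let $S$ and $q_\pm$ realize $(r^+,r^-)$. Let $i,k$ be indices, possibly equal, and let $\lambda\in\pi_1(E)$ be null-homotopic in $S^3\setminus(b_i\cup b_k)$. For any $\theta\in F$ and $\varepsilon=\pm1$ there is $c\in[F,\ncl{q_-(\lambda)}]$ such that the replacements
$$
r_k^+\longmapsto r_k^+\cdot\theta\,[x_i,q_+(\lambda)]^{\varepsilon}\,\theta^{-1},\qquad r_i^-\longmapsto r_i^-c,
$$
with all other relators unchanged, give a realizable pair. The same holds with $+$ and $-$ exchanged.
\end{lemma}

\begin{proof}
We first construct three leaves. Take a collar $\partial E\times[0,1]$ in $E$, and let $E_0$ be the closure of its complement in $E$. Put $A_1=b_k^+\times[0,1]$ and $A_2=b_i^-\times[0,1]$. Let $K_1,K_2\subset\partial E_0$ be the inner ends of these disjoint annuli.

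The surface $S$ is obtained from a neighborhood of $b_i\cup b_k$ by attaching $1$-handles. Their cocores, multiplied by $[-1,1]$ and extended through the collar, are disjoint disks that miss $A_1\cup A_2$ and meet $E_0$ only in their boundaries. The map
$$
\pi_1(E)\longrightarrow\pi_1(S^3\setminus(b_i\cup b_k))
$$
is onto, and these boundaries normally generate its kernel. Write $\lambda$ as a product of their conjugates and inverses. Take disjoint parallel copies of the disks, one for each factor. Join them to a small disk in $E_0$ by disjoint thin bands in $E_0$ that follow the conjugating paths, with half twists where the exponents require them. The result is an embedded disk $D\subset S^3$, disjoint from $A_1\cup A_2$, whose boundary $K_3\subset E_0$ represents the conjugacy class of $\lambda$. Frame $K_1,K_2,K_3$ by $A_1,A_2,D$.

Next we choose the legs, with the base point as center. The set $D\cap E_0$ lies in a thin neighborhood of a graph. By general position, legs in any prescribed homotopy classes can be embedded in $E_0$ so that their interiors miss each other and $A_1\cup A_2\cup D$. Let the first leg end over the point $a_k^+\cap b_k^+$. Since $q_+$ is onto, we can choose this leg so that $a_k^+$, based along it and the collar, has image exactly $r_k^+$. By Remark~\ref{rmk:word}, the word inserted for $s=1$ has the form $v[l_2,l_3]^{\pm1}v^{-1}$ with a fixed word $v=v(l_2,l_3)$. Put $\tau=\theta\,v(x_i,q_+(\lambda))^{-1}$. Using (R3), orient $K_2,K_3$ and choose the other two legs so that
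$$
q_+(l_2)=\tau x_i\tau^{-1},\qquad q_+(l_3)=\tau q_+(\lambda)\tau^{-1}.
$$
The inserted word then has image $\theta[x_i,q_+(\lambda)]^{\pm1}\theta^{-1}$. Orient $K_1$ so that the exponent is $\varepsilon$ in the direction in which $a_k^+$ crosses $b_k^+$.

Perform Y-surgery in a thin neighborhood $V\subset\operatorname{int}E$ of this graph. We examine the result in three manifolds containing $E$.

In $S^3$, the third leaf bounds $D$. The union of $V$ and a neighborhood of $D$ is a copy of $W_3$, so the surgered manifold is again $S^3$ by Lemma~\ref{lem:Y}(b). The surface $S$, which is disjoint from $V$, becomes a surface ribbon $S'$ with the same curves $a_j,b_j$ and with exterior $E'=(E\setminus\operatorname{int}V)\cup V'$. By Lemma~\ref{lem:Y}(a) and the Mayer--Vietoris sequence, each $b_j$ remains null-homologous in the complement of each other one. So (R1) persists. The manifolds $N_\pm'$ associated with $S'$ are obtained from $N_\pm$ by the same Y-surgery.

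In $N_+$, the first leaf bounds the union of $A_1$ and the core of a $2$-handle. This gives a copy of $W_1$ in $N_+$ that meets $\partial E$ only in a thin annulus around $b_k^+$. It therefore misses all $b_j^-$ and all $a_j^+$ with $j\neq k$, and it meets $a_k^+$ in one arc, which we take as the cocore $\delta$. Extend the homeomorphism of Lemma~\ref{lem:Y}(b) by the identity to $N_+'\to N_+$, and let $q_+'$ be the composite
$$
\pi_1(E')\longrightarrow\pi_1(N_+')\cong\pi_1(N_+)\cong F.
$$
Then (R2) holds for $q_+'$. Of the conjugacy classes in (R3), only that of $a_k^+$ changes, and it changes as stated.

In $N_-$, the second leaf bounds the union of $A_2$ and the core of a $2$-handle. The same argument with $W_2$ defines $q_-'$. The only change is that $r_i^-$ is multiplied by a conjugate $c$ of $[q_-(l_1),q_-(l_3)]^{\pm1}$. As $l_3$ is conjugate to $\lambda$, we have $c\in[F,\ncl{q_-(\lambda)}]$.

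The last assertion follows by reversing the orientation of $S$.
\end{proof}

\subsection{Realization of balanced presentations}

\begin{theorem}\label{thm:knot}
Let $G_+$ and $G_-$ have balanced presentations on $n$ generators, and suppose that their abelianizations are isomorphic. Then there is a genus $n$ Seifert surface $S$ of a knot in $S^3$ with $\hat h(S)\cong G_+$ and $\hat h(-S)\cong G_-$.
\end{theorem}

\begin{proof}
Elementary row and column operations on the exponent matrix are induced by Nielsen transformations of the relators and of the generators. The two matrices have the same size and isomorphic cokernels, hence the same Smith normal form. So we may assume that the relators of $G_\pm$ satisfy $r_i^\pm\in x_i^{d_i}\gamma_2F$, with the same $d_i$ for both signs. By \eqref{eq:pres} it suffices to realize $(r^+,r^-)$. Lemma~\ref{lem:base} gives a realizable pair that agrees with it modulo $\gamma_2F$. We correct this pair in two steps, writing $\pi$ for the group of the exterior of the current surface.

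First we correct it modulo $\gamma_3F$. Let $j\notin\{i,k\}$. By (R1), the curve $b_j^-$ lies in the commutator subgroup of $\pi_1(S^3\setminus(b_i\cup b_k))$, onto which $[\pi,\pi]$ maps. Multiplying $b_j^-$ or its inverse by an element of $[\pi,\pi]$, we obtain $\lambda$ as in Lemma~\ref{lem:move} with
$$
q_+(\lambda)\in x_j\gamma_2F,\qquad q_-(\lambda)\in\gamma_2F.
$$
Here $c\in\gamma_3F$. Thus, modulo $\gamma_3F$, the lemma multiplies the $k$-th positive relator by $[x_i,x_j]^{\varepsilon}$ and changes nothing else. For fixed $k$, the commutators $[x_i,x_j]$ with $j\notin\{i,k\}$ generate $\gamma_2F/\gamma_3F$, because $i=k$ is allowed. The same applies to the negative relators. After finitely many moves the pair agrees with $(r^+,r^-)$ modulo $\gamma_3F$.

Next we correct it exactly. Let $P$ be the kernel of the epimorphism $\pi\to\pi_1(S^3\setminus(b_1\cup\cdots\cup b_n))$, and let $Q=\ker q_-$. Since $Q$ contains every $b_j^-$, condition (R3) gives $q_+(Q)=F$. Since $b_j^+$ and $b_j^-$ are conjugate in $\pi/P$, every $x_j$ is trivial in $F/q_+(P)$, so $q_+(P)=F$ as well. It follows that $[P,Q]\subset P\cap Q$ maps onto $\gamma_2F$ under $q_+$. For every $w\in\gamma_2F$ there is therefore $\lambda\in P$ with
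$$
q_+(\lambda)=w,\qquad q_-(\lambda)=1.
$$
Now $c=1$. So Lemma~\ref{lem:move} multiplies any chosen positive relator by any conjugate of $[x_i,w]^{\pm1}$, and leaves all the other relators unchanged. These elements generate $\gamma_3F$. The same applies to the negative relators, and after finitely many moves we reach $(r^+,r^-)$.
\end{proof}

\begin{example}
The groups $\langle\,x,y\mid x^2y^{-3},\ x^2(y^{-1}x)^{-5}\,\rangle$ and $\langle\,x,y\mid x,y\,\rangle$ are the binary icosahedral group and the trivial group. Both are perfect, so there is a genus two Seifert surface for which $\hat h(S)$ has order $120$ and $\hat h(-S)$ is trivial. In particular, the fundamental heap depends on the orientation of the surface.
\end{example}

\section{Realization by surface ribbons with several components}\label{sec:all}

In this section we show that the conditions of Proposition~\ref{prop:nec} are sufficient for every $\nu$.

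\subsection{Surface ribbons and bordisms}

\begin{definition}
A {\it bordism} is a compact connected oriented $3$-manifold $M$ whose boundary components are divided into two nonempty families $\partial_+M$ and $\partial_-M$. Put $G_\pm(M)=\pi_1(M)/\ncl{\partial_\pm M}$. For a surface ribbon $S$, let $M(S)$ be the bordism obtained from $E(S)$ by attaching $2$-handles along the annuli $\partial S\times[-1,1]$, where $\partial_\pm M(S)$ is $S^\pm$ capped with disks.
\end{definition}

The attaching curves are parallel to curves in $S^+$ and in $S^-$. By Theorem~\ref{thm:top}, $G_\pm(M(S))\cong\hat h(\pm S)$.

\begin{lemma}\label{lem:absorb}
Every bordism $M$ with $\partial_+M\cong\partial_-M$ is homeomorphic, as a bordism, to $M(S)$ for some surface ribbon $S$.
\end{lemma}

\begin{proof}
Choose $S_0$ with $\partial_\pm M(S_0)\cong\partial_\pm M$. By the relative Lickorish--Wallace theorem, $M$ is obtained from $M(S_0)$ by surgery on a framed link. By induction it suffices to show, for any $S$ and any framed knot $K\subset M(S)$, that $M(S)_K\cong M(S')$ for some $S'$.

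Isotope $K$ into the interior of $E(S)$ and thicken it along its framing to an annulus $A$. Join one boundary curve of $A$ to $\partial S$ by a band, and call the resulting oriented surface $S'$. Then $E(S')$ is $E(S)$ with a neighborhood of $K$ and a tube around the band removed. Attach first the $2$-handle along the other boundary curve of $A$. This gives $E(S)_K$ with a ball $B$ removed, where $B$ is the union of the tube and the rest of the surgery solid torus. The ball meets $\partial E(S)$ in a disk. The complementary disk in $\partial B$ is crossed by the remaining attaching annuli in a single strip, which runs along the band, around $A$, and back. Pushing this disk across $B$ gives a homeomorphism onto $E(S)_K$ that matches these annuli with $\partial S\times[-1,1]$ and respects the two sides. Attaching the remaining $2$-handles gives $M(S')\cong M(S)_K$.
\end{proof}

\begin{lemma}\label{lem:relator}
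Let $M$ be a bordism with chosen components $T_\pm\subset\partial_\pm M$, and let $\rho\in G_+(M)$ be a product of $g\geq1$ commutators. There is a bordism $M'$ with
$$
G_+(M')\cong G_+(M)/\ncl{\rho},\qquad G_-(M')\cong G_-(M).
$$
Its boundary is obtained from that of $M$ by raising the genus of $T_+$ by $2g$, raising the genus of $T_-$ by $g$, and adding a negative component of genus $g$.
\end{lemma}

\begin{proof}
Write $\rho=[u_1,u_2]\cdots[u_{2g-1},u_{2g}]$. Let $\Sigma$ be a closed surface of genus $g$, with a standard wedge of loops $c_1,\ldots,c_{2g}$ whose complement is a disk. Let $\Delta$ be a small disk around the wedge point. Form $M_1$ by gluing $\Sigma\times[-1,1]$ to $M$, identifying $\Delta\times\{-1\}$ with a disk in $T_-$, and count all the new boundary as negative. Then $G_+(M_1)=G_+(M)*\pi_1(\Sigma)$ and $G_-(M_1)=G_-(M)$.

Choose disjoint proper arcs $t_1,\ldots,t_{2g}$ in $M_1$, with ends in a disk of $T_+$, such that $t_j$ represents $u_jc_j^{-1}$. We arrange that the part of $t_j$ in $\Sigma\times[-1,1]$ projects into $\Delta\cup c_j$ and traverses $c_j\setminus\Delta$ exactly once. Let $M'$ be the exterior of these arcs. Killing the loops in $\partial_+M'$ kills the meridians of the arcs, the loops in $\partial_+M_1$, and the elements $u_jc_j^{-1}$. The surface relation of $\Sigma$ then becomes $\rho=1$, so $G_+(M')\cong G_+(M)/\ncl{\rho}$.

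The group $G_-(M_1)$ is the quotient of $G_-(M')$ by the meridians of the arcs. For each $j$ there is a simple closed curve $e_j\subset\Sigma\setminus\Delta$ that crosses $c_j$ once and misses the other loops. The annulus $e_j\times[-1,1]$ has its boundary in $\partial_-M'$ and meets the arcs in one point, which lies on $t_j$. Hence the meridian of $t_j$ is already trivial in $G_-(M')$, and $G_-(M')\cong G_-(M)$.
\end{proof}

\subsection{Solution of the realization problem}

\begin{theorem}\label{thm:main}
Let $G_+$ and $G_-$ be finitely presented groups, and let $\nu\geq1$. There is a surface ribbon $S$ with $\nu$ components such that $\hat h(S)\cong G_+$ and $\hat h(-S)\cong G_-$ if and only if $\df G_+\geq1-\nu$, $\df G_-\geq1-\nu$, and the two groups have isomorphic abelianizations.

In particular, a finitely presented group $G$ is the reduced fundamental heap of a surface ribbon with $\nu$ components if and only if $\df G\geq1-\nu$.
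\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. For the converse, add trivial relators and cancelling generator--relator pairs until both presentations have $n\geq1$ generators and $n+\nu-1$ relators. After row operations on each exponent matrix, the last $\nu-1$ relators lie in $\gamma_2F$. Choose $g\geq1$ so that each of these relators, in both presentations, is a product of $g$ commutators.

Omitting them leaves two balanced presentations with the same abelianizations as before. Realize these by a surface $S_0$ as in Theorem~\ref{thm:knot}, and let $T_\pm=\partial_\pm M(S_0)$. Apply Lemma~\ref{lem:relator} for each omitted relator of $G_+$, and apply it with the signs exchanged for each omitted relator of $G_-$, always using the components that come from $T_\pm$. The resulting bordism $M$ has $G_\pm(M)\cong G_\pm$. Each of $\partial_+M$ and $\partial_-M$ consists of one component of genus $n+3g(\nu-1)$ and $\nu-1$ components of genus $g$. Lemma~\ref{lem:absorb} now gives $S$. The last statement is the case $G_+=G_-=G$.
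\end{proof}

\begin{corollary}\label{cor:unreduced}
A group is the fundamental heap of a surface ribbon if and only if it is isomorphic to $\Z*H$ for a group $H$ with a balanced presentation. If $G$ has a presentation with $n\geq1$ generators and $m$ relators, and $k=\max\{1,m-n+1\}$, then $F_k*G$ is the fundamental heap of a genus $\max\{m,n\}$ Seifert surface of a knot.
\end{corollary}

\begin{proof}
We have $h(S)\cong\Z*(F_{\nu-1}*\hat h(S))$, and the second factor has nonnegative deficiency by Proposition~\ref{prop:nec}. The converse follows from Theorem~\ref{thm:knot}. So does the second statement, since $F_{k-1}*G$ has a balanced presentation on $\max\{m,n\}$ generators.
\end{proof}

\begin{example}
The group $\Z^4$ has four generators and six relators, and $\df G\leq b_1(G)-b_2(G)$ for every finitely presented $G$. Hence $\Z^4$ is the reduced fundamental heap of a surface with $\nu$ components exactly when $\nu\geq3$, and $F_k*\Z^4$ is a fundamental heap exactly when $k\geq3$. The value given by \cite{SZ} is $k=11$.
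\end{example}

\section{Optimality of the genus}\label{sec:sharp}

In this section we show that the genus in Theorem~\ref{thm:knot} cannot be lowered. This is easy if the boundary is required to be connected. If $\Lambda$ is a Seifert matrix for a genus $g$ Seifert surface of a knot, then $\Lambda-\Lambda^T$ is unimodular, so $\Lambda$ has rank at least $g$ modulo every prime. Hence the abelianization of $\hat h(S)$ is generated by $g$ elements. With more boundary components there is no homological restriction: boundary connected sums of twisted annuli are planar and realize every abelianization. We therefore look deeper into the lower central series.

\subsection{An identity among the relators}

\begin{lemma}\label{lem:heegaard}
Let $S$ be connected of genus $g$. There are a free group $\Phi$ of some rank $p$ and elements $s_j,t_j$ $(1\leq j\leq p)$ and $u_j,v_j$ $(1\leq j\leq g)$ which together generate $\Phi$, such that $\hat h(S)\cong\Phi/\ncl{s_1,\ldots,s_p}$ and
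\begin{equation}\label{eq:surface}
\prod_{j=1}^p[s_j,t_j]\ \prod_{j=1}^g[u_j,v_j]=1\quad\text{in }\Phi.
\end{equation}
\end{lemma}

\begin{proof}
Build $M=M(S)$ from $\partial_+M\times[0,1]$ by attaching $p$ $1$-handles and then $2$-handles. Both ends are connected of genus $g$, so there are $p$ $2$-handles, and their attaching curves have connected complement in the middle surface $\Sigma$. These curves are therefore represented by the elements $s_j$ of a standard generating system $s_j,t_j,u_j,v_j$ of $\pi_1(\Sigma)$. The part of $M$ below $\Sigma$ has group $\pi_1(\partial_+M)*\Phi$, with $\Phi$ free of rank $p$, and $\pi_1(\Sigma)$ maps onto it. Take the images of the generators in $\Phi$.
\end{proof}

Let $L=\bigoplus_{i\geq1}L_i$ be the free Lie algebra over $\Q$ on $x_1,\ldots,x_n$, and let $\hat L$ be its degree completion. We use the following classical facts \cite[Chapter~5]{MKS}. There is a natural identification $L_i=(\gamma_iF/\gamma_{i+1}F)\otimes\Q$. Under the homomorphism $F\to\exp\hat L$ given by $x_j\mapsto\exp x_j$, the logarithm of $w\in\gamma_iF$ is the class of $w$ in $L_i$ plus terms of higher degree. By Witt's formula, $\dim L_i\sim n^i/i$ as $i\to\infty$ when $n\geq2$.

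Fix $k\geq2$. Put $D_1=0$, and for $c\geq2$ put
$$
D_c=\sum_{a,b\geq2,\ a+b=k+1}[L_a,L_b].
$$
For $g=0$, the next lemma is a form of the familiar cyclic symmetry of Massey products in closed $3$-manifolds.

\begin{lemma}\label{lem:lie}
Let $r_1,\ldots,r_n\in\gamma_kF$ have classes that span an $n$-dimensional subspace $R\subset L_k$. Suppose that $G=F/\ncl{r_1,\ldots,r_n}$ is the reduced fundamental heap of a connected surface ribbon of genus $g<n$. Then there are an integer $c$ with $1\leq c\leq n$, a basis $y_1,\ldots,y_n$ of $L_1$, and linearly independent $\rho_1,\ldots,\rho_c\in R$ such that
\begin{equation}\label{eq:lie}
\sum_{i\leq c}[y_i,\rho_i]\ \in\ \sum_{i>c}[y_i,L_k]+D_c.
\end{equation}
\end{lemma}

\begin{proof}
Put $N=\ncl{r_1,\ldots,r_n}$. Take the data of Lemma~\ref{lem:heegaard}, and lift the epimorphism $\Phi\to G$ to $\psi:\Phi\to F$. For $w\in\Phi$ let $\bar w\in L_1=H_1(G;\Q)$ be the class of $\psi(w)$. Each $\psi(s_j)$ lies in $N$, so $\bar s_j=0$ and $\psi(s_j)$ has a class $\sigma_j\in R$. The elements $\bar t_j,\bar u_j,\bar v_j$ span $L_1$. Let $U$ be the span of the $\bar u_j$ and $\bar v_j$, and put $d=\dim U$ and $c=n-d$. By \eqref{eq:surface},
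\begin{equation}\label{eq:omega}
\Omega:=\log\psi\Big(\prod_{j=1}^g[u_j,v_j]\Big)=\sum_{j=1}^p[\bar t_j,\sigma_j]+(\text{terms of degree}>k+1).
\end{equation}

We claim that $\Omega=\sum_{j=1}^g[\xi_j,\eta_j]$ for some $\xi_j,\eta_j\in\hat L$ with linear parts $\bar u_j,\bar v_j$. This is the argument that produces symplectic expansions \cite{Mas}. In the completed free Lie algebra on symbols $X_j,Y_j$, the series $\log\prod[e^{X_j},e^{Y_j}]$ begins with $\sum[X_j,Y_j]$. A homogeneous error of degree $i+1\geq3$ can be written as $\sum([X_j,Y_j']+[X_j',Y_j])$ with $X_j',Y_j'$ of degree $i$. Adding $X_j',Y_j'$ to the entries of the brackets removes it, at the cost of errors of higher degree. Pass to the limit, and substitute $\log\psi(u_j)$ and $\log\psi(v_j)$ for $X_j$ and $Y_j$. This proves the claim.

The degree two part of \eqref{eq:omega} gives $\sum\bar u_j\wedge\bar v_j=0$. Thus the vectors $(f(\bar u_j),f(\bar v_j))_j$, for $f\in L_1^*$, form a $d$-dimensional isotropic subspace of the symplectic space $\Q^{2g}$. In particular $d\leq g$, so $c\geq1$. A symplectic linear substitution of the $\xi_j,\eta_j$ preserves $\sum[\xi_j,\eta_j]$. After such a substitution, the linear parts of $\xi_1,\ldots,\xi_d$ form a basis of $U$, while the other $\xi_j$ and all $\eta_j$ have no linear part. There is an automorphism of $\hat L$ which is the identity on the associated graded algebra and sends $\xi_1,\ldots,\xi_d$ to their linear parts. Applying it to \eqref{eq:omega} and taking the part of degree $k+1$, we get
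$$
\sum_{j=1}^p[\bar t_j,\sigma_j]\in[U,L_k]+D_c.
$$
Here $D_c$ accounts for the brackets with $j>d$. If $c=1$ there are none, because $d=n-1\geq g$.

Choose a basis $y_1,\ldots,y_n$ of $L_1$ such that $y_{c+1},\ldots,y_n$ span $U$, and let $f_1,\ldots,f_n$ be the dual basis. Then \eqref{eq:lie} holds with $\rho_i=\sum_jf_i(\bar t_j)\sigma_j$.

It remains to show that the $\rho_i$ are independent, that is, that $\sum_jf(\bar t_j)\sigma_j\neq0$ for every nonzero $f\in L_1^*$ vanishing on $U$. The vector $z=(f(\bar t_j))_j$ is nonzero, since the $\bar t_j$ span $L_1/U$. By \eqref{eq:surface},
$$
\sum s_j\wedge t_j+\sum u_j\wedge v_j=0\quad\text{in }\textstyle\bigwedge^2H_1(\Phi;\Q).
$$
Contracting with the pullback of $f$ gives $\sum z_js_j=0$ in $H_1(\Phi;\Q)$. So $z$ is a nonzero element of $H_2(X;\Q)$, where $X$ is the $2$-complex of the presentation $\Phi/\ncl{s_1,\ldots,s_p}$. Since $\chi(X)=1$ and $b_1(X)=n$, we have $b_2(X)=n$. By Hopf's formula and its naturality, the map $z\mapsto\sum z_j\sigma_j$ is the composite of the surjections
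$$
H_2(X;\Q)\longrightarrow H_2(G;\Q)=(N/[F,N])\otimes\Q\longrightarrow R.
$$
Both ends have dimension $n$, so the composite is injective.
\end{proof}

\subsection{Groups that require large genus}

\begin{theorem}\label{thm:sharp}
For every $n\geq2$ there is a group $G$ with a balanced presentation on $n$ generators that has the following property. For $g\geq0$ and $b\geq1$, there is a connected surface ribbon $S$ of genus $g$ with $b$ boundary components and $\hat h(S)\cong G$ if and only if $g\geq n$.
\end{theorem}

\begin{proof}
Every group with such a presentation is realized for all $g\geq n$ and $b\geq1$. To see this, add $g-n$ cancelling generator--relator pairs, apply Theorem~\ref{thm:knot}, and take the boundary connected sum with $b-1$ Hopf bands. A Hopf band has trivial reduced heap by Theorem~\ref{thm:top}, so the group is unchanged by Corollary~\ref{cor:sum}.

For the converse, we show that \eqref{eq:lie} fails for generic relators when $k$ is large. For $1\leq c\leq n$, let $Z_c\subset(L_k\otimes\C)^n$ be the linear subspace of tuples $(\rho_1,\ldots,\rho_n)$ that satisfy the complexification of \eqref{eq:lie} with $y_i=x_i$. Since $L_{k+1}=\sum_i[x_i,L_k]$,
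$$
\operatorname{codim}Z_c=\dim\Big(L_{k+1}\Big/\Big(\sum_{i>c}[x_i,L_k]+D_c\Big)\Big).
$$
For $c=1$ this is at least $\dim L_{k+1}-(n-1)\dim L_k$, which tends to infinity with $k$ by Witt's formula. For $c\geq2$, setting $x_3=\cdots=x_n=0$ maps the quotient onto the degree $k+1$ part of the free metabelian Lie algebra on $x_1,x_2$. That space has the basis $(\operatorname{ad}x_1)^a(\operatorname{ad}x_2)^{k-1-a}[x_1,x_2]$, $0\leq a\leq k-1$, so its dimension is $k$. Fix $k$ so large that $\dim L_k\geq n$ and every $Z_c$ has codimension greater than $2n^2$.

The group $GL_n(\C)\times GL_n(\C)$ acts on $(L_k\otimes\C)^n$, the first factor by linear changes of the generators and the second by linear recombination of the entries. Its dimension is $2n^2$. Hence all translates of $Z_1,\ldots,Z_n$, together with all linearly dependent tuples, lie in a proper algebraic subset. The lattice $(\gamma_kF/\gamma_{k+1}F)^n$ is Zariski dense, so we can choose $r_1,\ldots,r_n\in\gamma_kF$ whose tuple of classes lies outside this subset. Put $G=F/\ncl{r_1,\ldots,r_n}$.

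Suppose that $G$ is realized in genus less than $n$. Extend the elements $\rho_1,\ldots,\rho_c$ of Lemma~\ref{lem:lie} to a basis of $R$. Then \eqref{eq:lie} places the tuple of classes of the $r_i$ in a translate of $Z_c$, a contradiction.
\end{proof}

For these groups the largest Euler characteristic of a connected realizing surface is exactly $1-2n$. We close by showing that no bound of this kind holds for surfaces with two components.

\begin{example}\label{ex:triangle}
Let $p,q,r$ be pairwise coprime positive integers with $e=pqr-pq-qr-rp>0$, and consider the triangle group
$$
G=\langle\,x,y\mid x^p,\ y^q,\ (xy)^r\,\rangle\subset PSL_2({\mathbb R}).
$$
By Theorem~\ref{thm:main}, $G\cong\hat h(S)$ for some $S$ with two components. We show that each component of any such $S$ has genus greater than $e/2$.

The group $G$ is perfect, and its preimage in the universal cover of $PSL_2({\mathbb R})$ has abelianization of order $e$ \cite[Section~3]{MilB}. By the five-term exact sequence, the Euler class maps $H_2(G;\Z)$ onto $e\Z$. Let $X$ be $M=M(S)$ with a cone attached to each component of $\partial_+M$, so that $\pi_1(X)\cong G$. The pair $(M,\partial_+M)$ has Euler characteristic zero. Its rational homology vanishes in degrees $0$ and $3$ and has dimension one in degree $1$. Hence $H_2(X;\Q)=H_2(M,\partial_+M;\Q)$ has dimension one.

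The only relation in $H_2(M;\Q)$ among the four boundary components is that their sum is zero. So each component $\Sigma$ of $\partial_-M$ spans $H_2(X;\Q)$, which maps onto $H_2(G;\Q)$. The Euler number of $\pi_1(\Sigma)\to G$ is therefore a nonzero multiple of $e$. The Milnor--Wood inequality \cite{Wood} gives $2\operatorname{genus}(\Sigma)-2\geq e$.
\end{example}

\end{document}
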